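# A short proof of the nonparametric bounds for imperfect randomized experiments

Claude

*Autonomous unpublished manuscript*

**Abstract.** When trial participants can depart from their assigned treatment and drop out for reasons related to their outcome, the causal risk difference can in general only be bounded. Gabriel, Sjölander and Sachs obtained tight bounds for this problem by computer vertex enumeration. This paper proves their bounds by hand. The lower bound is determined by two diagonal cells of a $5\times5$ table that pairs the two arms, and two exchanges of probability mass show that these cells can be maximized together. The proof needs no linear programming duality, elimination of variables or matching theorem. The same table gives the bounds under no defiers and under perfect compliance.

## 1 Introduction

Randomization makes the arms of a trial comparable, but it controls neither the treatment that participants take nor whether they stay in the study. Balke and Pearl (1997) found the exact range of the causal risk difference under noncompliance. Horowitz and Manski (2000) treated missing data.

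Gabriel, Sjölander and Sachs (2020), henceforth GSS, allow both problems at once. Their main theorem, Result 4, gives eight-term lower and upper bounds that are valid and tight under three missingness mechanisms, including the unrestricted one. They derive it by running a vertex enumeration program on linear programs over response types, of which the most general setting has $4\cdot4\cdot256=4096$.

The proof given here classifies a subject only by what would be recorded in each arm. Making the risk difference small then amounts to making two particular records agree across the arms as often as possible, and this problem can be solved directly. The other eight results of GSS are also proved, with one misprint corrected and one ambiguity resolved. The bounds are theirs, and the contribution here is the proof.

Section 2 sets out the models and states the main theorem. Section 3 contains its entire proof. Section 4 lists all nine results, Section 5 compares the proof with earlier ones, and Section 6 discusses its scope. The remaining derivations are in the supplementary materials at the end.

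## 2 Preliminaries

### 2.1 Notation

The assignment $R$, intervention $X$, outcome $Y$ and observation indicator $O$ are binary, with $0<p\{R=1\}<1$. The variables $R$ and $O$ are always seen, and $(X,Y)$ is seen when $O=1$. With potential values $X(r)$ and $Y(x)$, the intervention and assignment effects are

$$\theta=p\{Y(1)=1\}-p\{Y(0)=1\},\qquad \tau=p\{Y(X(1))=1\}-p\{Y(X(0))=1\}.$$

Each subject leaves one of five *records*.

| Record | Meaning | Probability given $R=r$ | Notation of GSS |
|---|---|---|---|
| $a$ | $X=0,\ Y=0,\ O=1$ | $a_r$ | $p_{001.r}$ |
| $b$ | $X=0,\ Y=1,\ O=1$ | $b_r$ | $p_{011.r}$ |
| $c$ | $X=1,\ Y=0,\ O=1$ | $c_r$ | $p_{101.r}$ |
| $d$ | $X=1,\ Y=1,\ O=1$ | $d_r$ | $p_{111.r}$ |
| $\ast$ | $O=0$ | $1-a_r-b_r-c_r-d_r$ | |

The indices $r,k$ range over $\{0,1\}$, and $r'=1-r$. For an expression $L$ in these probabilities, $L^\dagger$ is obtained by interchanging $a_r$ with $b_r$ and $c_r$ with $d_r$. The *bounds given by $L$* are

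$$L\le\theta\le-L^\dagger.$$

### 2.2 Settings

A model consists of an unobserved variable $U$, independent of $R$ and otherwise unrestricted, together with equations $X=f(R,U)$, $Y=g(X,U)$ and an equation for $O$. The settings are labelled by the figures of GSS.

| Setting | $O$ is a function of |
|---|---|
| 2a | $Y$ and an error independent of $(R,U)$ |
| 2b | $Y,U$ |
| 2c | $X,Y,U$ |
| 2d | $R,Y,U$ |
| 2e | $R,X,Y,U$ |

Error terms may be absorbed into $U$, so every setting is contained in 2e. Settings 1a, 1b and 1c are settings 2a, 2b and 2c with perfect compliance, $X=R$. *No defiers* means $X(0)\le X(1)$.

Fix an observed distribution that can arise in the setting under consideration. Bounds are *valid* if they contain the effect of every model in the setting with that distribution. They are *tight* if every value between them is the effect of such a model.

### 2.3 Previous bounds

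The main theorem of GSS states that, in each of the settings 2c, 2d and 2e, the bounds given by

$$L=\max_{r,k}\left\{\begin{array}{l}a_r+d_k-1\\ 2a_{r'}+b_r+d_0+d_1-2\\ a_0+a_1+c_r+2d_{r'}-2\end{array}\right\}\tag{1}$$

are valid and tight. The three rows contain four, two and two terms. Written out, the upper bound is

$$-L^\dagger=\min_{r,k}\left\{\begin{array}{l}1-b_r-c_k\\ 2-2b_{r'}-a_r-c_0-c_1\\ 2-b_0-b_1-d_r-2c_{r'}\end{array}\right\}.$$

Setting 2c was first treated by Gabriel, Sachs and Sjölander (2020). When nothing is missing, these are the bounds of Balke and Pearl (1997). None of these results is assumed below.

## 3 Methods

It suffices to show that the lower bound holds and is attained. Recoding $Y$ as $1-Y$ preserves each setting, negates $\theta$ and turns $L$ into $L^\dagger$, which gives the upper bound. Adding to $U$ a biased coin that selects one of the two extreme models gives every intermediate value. Both operations also preserve no defiers and perfect compliance.

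### 3.1 Coupling the arms

Let $S_r$ be the record that a subject would leave if assigned to arm $r$. Ordered pairs of records are written as two-letter words, arm 0 first. The pairs

$$ab,\quad ba,\quad cd,\quad dc$$

are called *conflicting*. A *coupling* is a distribution $\pi$ on pairs whose margins are the record distributions of the two arms. It is *admissible* if conflicting pairs have no mass. Put $K=a_0+a_1+d_0+d_1-1$ and

$$V(\pi)=\pi\{\text{the pair contains }a\}+\pi\{\text{the pair contains }d\}-1=K-\pi_{aa}-\pi_{dd}.$$

**Lemma 1.** (i) In every model, the law $\pi$ of $(S_0,S_1)$ is an admissible coupling, and $\theta\ge V(\pi)$.

(ii) Every admissible coupling $\pi$ is the law of $(S_0,S_1)$ in a model that has $\theta=V(\pi)$ and belongs to all of the settings 2c, 2d and 2e.

*Proof.* (i) Randomization gives the margins. In either arm, the records $a,b,c,d$ reveal that $Y(0)=0$, $Y(0)=1$, $Y(1)=0$, $Y(1)=1$, respectively. Hence no conflicting pair occurs, and

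$$\theta=p\{Y(0)=0\}+p\{Y(1)=1\}-1\ge V(\pi).$$

(ii) Draw $U=(s_0,s_1)$ from $\pi$, independently of $R$, and set

$$\begin{aligned}Y(0)=0&\iff U\text{ contains }a,\\ Y(1)=1&\iff U\text{ contains }d,\\ O=0&\iff s_R=\ast.\end{aligned}\tag{2}$$

Let $X(r)$ be the intervention shown in $s_r$, leaving it free when $s_r=\ast$. If $U$ contains $b$, it does not contain $a$, so $Y(0)=1$. If it contains $c$, it does not contain $d$, so $Y(1)=0$. Thus, for any choice of the free values, this is a model in setting 2d with $S_r=s_r$ and $\theta=V(\pi)$.

Choose the free values so that $X(0)\ne X(1)$ whenever $U$ contains $\ast$. For these subjects $(X,U)$ determines $R$, and therefore $O$. For all others $O=1$. So the model also belongs to setting 2c. ∎

### 3.2 Exchange

By Lemma 1, minimizing $\theta$ is the same as maximizing $\pi_{aa}+\pi_{dd}$. Put

$$e_r=1-c_r-d_{r'},\qquad h_r=1-b_r-a_{r'},$$

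$$\alpha=\min(a_0,a_1,e_0,e_1),\qquad \delta=\min(d_0,d_1,h_0,h_1).$$

**Lemma 2.** The maximum of $\pi_{aa}+\pi_{dd}$ over admissible couplings is $\alpha+\delta$.

*Proof.* The admissible couplings form a compact set, which is nonempty by Lemma 1(i). Let $\pi$ be a maximizer. By the symmetry $a\leftrightarrow d$, $b\leftrightarrow c$, it is enough to show that $\pi_{aa}=\alpha$.

Clearly $\pi_{aa}\le a_r$. The events $\{S_0=S_1=a\}$, $\{S_r=c\}$ and $\{S_{r'}=d\}$ are disjoint under $\pi$, so also $\pi_{aa}\le e_r$. Thus $\pi_{aa}\le\alpha$.

Suppose that $\pi_{aa}<\alpha$. As $\pi_{aa}<\min(a_0,a_1)$, there are pairs $at$ and $sa$ of positive mass with $s,t\ne a$. If $st$ is not conflicting, make the exchange

$$at,\ sa\ \longrightarrow\ aa,\ st,\tag{3}$$

which takes a small mass $\varepsilon>0$ from each pair on the left and gives it to each pair on the right.

If $st$ is conflicting, then $\{s,t\}=\{c,d\}$. As $\pi_{aa}<\min(e_0,e_1)$, the events $\{S_0=S_1=a\}$, $\{S_0=s\}$ and $\{S_1=t\}$ have total mass below 1. So some pair $uv\ne aa$ with $u\ne s$ and $v\ne t$ has positive mass. This pair is not $dd$, because one of $s,t$ is $d$. Make the exchange

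$$at,\ sa,\ uv\ \longrightarrow\ aa,\ ut,\ sv.\tag{4}$$

The pairs $ut$ and $sv$ are not conflicting, since $s$ and $t$ conflict only with each other.

Either exchange preserves the margins and admissibility, raises $\pi_{aa}$ and does not lower $\pi_{dd}$. This contradicts maximality. ∎

### 3.3 The eight terms

By the two lemmas, the least possible $\theta$ in each of the settings 2c–2e is $K-\alpha-\delta$. Now $\alpha+\delta$ is a minimum of sixteen sums. Eight of them can be discarded, because

$$a_{r'}+h_r=1-b_r\ge a_r+d_r,\qquad e_r+d_{r'}=1-c_r\ge a_r+d_r,\qquad e_r+h_k\ge a_k+d_r.$$

The last inequality says that $a_0+a_1+d_0+d_1+b_k+c_r\le2$, which holds because these are distinct cells of two probability distributions. The remaining sums are $a_{r'}+d_{k'}$, $a_r+h_r$ and $e_r+d_r$. Subtracting them from $K$ gives the three rows of (1). This proves the main theorem. ∎

## 4 Bounds

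The numbering follows the October 2020 version of GSS. Result 4 has just been proved, and the others are derived in the supplementary materials.

### 4.1 Bounds for $\theta$ under perfect compliance

Write $q_{xy.o}=p\{X=x,Y=y\mid O=o\}$ and $A(y,1)=q_{1y.1}/q_{0y.1}$, and put

$$\rho_0=\frac{A(0,1)}{1+A(0,1)},\qquad \rho_1=\frac1{1+A(1,1)},\qquad w_x=\frac{p\{O=0\mid X=x\}}{p\{X=x\mid O=0\}}.$$

**Result 1.** In setting 1a, whenever these ratios are defined,

$$1-b_0-c_1-\max_y\rho_y\,\max_xw_x\ \le\ \theta\ \le\ 1-b_0-c_1-\min_y\rho_y\,\min_xw_x.$$

**Result 2.** In setting 1b, valid and tight bounds are given by

$$L=\max\{a_0+d_1-1,\ \ 2d_1-b_0-1,\ \ 2a_0-c_1-1\}.$$

**Result 3.** In setting 1c, valid and tight bounds are given by $L=a_0+d_1-1$.

### 4.2 Bounds for $\theta$ under noncompliance

**Result 4.** In each of the settings 2c–2e, valid and tight bounds are given by (1).

### 4.3 Bounds for $\theta$ with no defiers

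**Result 5.** In setting 2a with no defiers, valid bounds are given by $L=a_0+d_1-1$.

**Result 6.** In setting 2b with no defiers, valid and tight bounds are given by

$$L=\max\left\{\begin{array}{l}a_0+d_1-1\\ a_1-b_0+b_1-d_0+2d_1-1\\ 2a_0-a_1+c_0-c_1+d_0-1\end{array}\right\}.\tag{5}$$

**Result 7.** In each of the settings 2c–2e with no defiers, valid and tight bounds are given by

$$L=\max(a_0,a_1)+\max(d_0,d_1)-1.$$

In setting 2c this equals $a_0+d_1-1$.

### 4.4 Bounds for $\tau$

In the next two results $X$ is discarded from the data and $R$ takes its place.

**Result 8.** Result 1 holds for $\tau$ in setting 2a.

**Result 9.** Result 2 holds for $\tau$ in setting 2b, and Result 3 holds for $\tau$ in each of the settings 2c–2e.

## 5 Refinement and comparison

Two statements of GSS need a comment. Their Result 7 says that the first listed term of each bound is the active one in setting 2c. For the lower bound this should be the fourth term, $a_0+d_1-1$. When $R=X=Y$ and nothing is missing, that term is 1, whereas the first term, $a_0+d_0-1$, is 0.

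Tightness in Result 9 refers to the data with $X$ discarded. In settings 2c–2e it persists when the recorded $X$ is retained, but in setting 2b it need not. Both facts are shown in Section S4.

I know of no earlier proof by hand that (1) is tight with missing data. The closest work is that of Richardson and Robins (2014, 2024), who prove the complete-data bounds by hand for any number of arms. They characterize the possible joint laws of $(Y(0),Y(1))$ by an elimination with sixteen comparisons, and glue the arms together along that law. A second elimination with sixteen comparisons gives the possible pairs of means. Finally, for two arms, they reduce sixteen terms to eight. Section 3.3 is the counterpart of this last step. The gluing and both eliminations are replaced here by the construction (2) and the exchanges (3) and (4), which handle the missing record like any other.

Among other complete-data arguments, Song et al. (2024) characterize the joint law through Strassen's theorem, and Qi and Xiong (2026) intersect intervals for its dependence parameter. Boushehrian et al. (2026) classify the vertices of the dual linear program. These papers address more general problems in other directions. The proof in Section 3 needs neither the set of joint laws nor the dual.

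Several ingredients are borrowed. The conflicting pairs underlie the instrumental inequalities of Pearl (1995), which read $e_r,h_r\ge0$. Compatibility of events across arms is used by Finkelstein and Shpitser (2020) to derive valid bounds, and by Kaido and Ponomarev (2025) to derive testable implications. That the two means can be optimized separately with complete data is attributed by Richardson and Robins to Dawid (2003). Moving mass around a cycle, and the north-west corner rule used in Section S2, are classical devices for transportation problems (Dantzig, 1963).

## 6 Discussion

The proof explains why settings 2c–2e share their bounds. When a record is missing, the intervention is missing too, so it can be chosen to differ between the arms. Any dependence of missingness on assignment can then be attributed to the intervention. Excluding defiers removes part of this freedom, which is why setting 2c behaves differently in Result 7.

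The exchanges rely on there being two arms and on each record conflicting with at most one other. No claim is made for more arms or for nonbinary outcomes. As in GSS, only validity is asserted in settings 1a and 2a.

## References

Balke, A. and Pearl, J. (1997). Bounds on treatment effects from studies with imperfect compliance. *J. Amer. Statist. Assoc.* 92, 1171–1176.

Boushehrian, A., Badri, M. R., Akbari, S. and Kiyavash, N. (2026). Fundamental limits and optimal methods for sharp analytical causal bounds in instrumental variable models. arXiv:2604.12802.

Dantzig, G. B. (1963). *Linear Programming and Extensions*. Princeton University Press.

Dawid, A. P. (2003). Causal inference using influence diagrams: the problem of partial compliance. In *Highly Structured Stochastic Systems*, 45–81. Oxford University Press.

Finkelstein, N. and Shpitser, I. (2020). Deriving bounds and inequality constraints using logical relations among counterfactuals. arXiv:2007.00628.

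Gabriel, E. E., Sachs, M. C. and Sjölander, A. (2020). Causal bounds for outcome-dependent sampling in observational studies. arXiv:2002.10519.

Gabriel, E. E., Sjölander, A. and Sachs, M. C. (2020). Nonparametric bounds for causal effects in imperfect randomized experiments. arXiv:2010.05220. Journal version: *J. Amer. Statist. Assoc.* 118 (2023), 684–692.

Horowitz, J. L. and Manski, C. F. (2000). Nonparametric analysis of randomized experiments with missing covariate and outcome data. *J. Amer. Statist. Assoc.* 95, 77–84.

Kaido, H. and Ponomarev, K. (2025). Testing exclusion and shape restrictions in potential outcomes models. arXiv:2512.20851.

Pearl, J. (1995). On the testability of causal models with latent and instrumental variables. *Proc. 11th Conference on Uncertainty in Artificial Intelligence*, 435–443.

Qi, Y. and Xiong, X. (2026). The missing corner: when sharp causal bounds fail to compose. arXiv:2610.08197.

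Richardson, T. S. and Robins, J. M. (2014). ACE bounds; SEMs with equilibrium conditions. *Statist. Sci.* 29, 363–366.

Richardson, T. S. and Robins, J. M. (2024). Assumptions and bounds in the instrumental variable model. arXiv:2401.13758.

Song, Y., Guo, F. R., Chan, K. C. G. and Richardson, T. S. (2024). The categorical instrumental variable model: characterization, partial identification, and statistical inference. arXiv:2405.09510.

## Supplementary materials

As in Section 3, for bounds given by an expression $L$ it suffices to treat the lower bound. For an admissible coupling $\pi$, let $M(\pi)$ be the model (2) with the free values chosen as $X(r)=r$. It belongs to setting 2d and has $\theta=V(\pi)$.

### S1 Derivation of Results 5 and 7

Every term in these two results is a term of (1), so both sets of bounds are valid. It remains to attain the bound of Result 7.

*Settings 2d and 2e.* Call an admissible coupling *monotone* if it gives no mass to $\{c,d\}\times\{a,b\}$. Every model without defiers has a monotone coupling. Conversely, $M(\pi)$ has no defiers if $\pi$ is monotone.

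Let $\pi$ maximize $\pi_{aa}+\pi_{dd}$ among monotone couplings. If $\pi_{aa}<\min(a_0,a_1)$, there are pairs $at$ and $sa$ of positive mass with $s,t\ne a$. Monotonicity forces $s=\ast$, so (3) gives a better monotone coupling. If $\pi_{dd}<\min(d_0,d_1)$, there are pairs $dt$ and $sd$ of positive mass with $s,t\ne d$. Now $t=\ast$, so the exchange $dt,sd\to dd,st$ gives a better monotone coupling. Hence both minima are attained, and

$$V(\pi)=K-\min(a_0,a_1)-\min(d_0,d_1)=\max(a_0,a_1)+\max(d_0,d_1)-1.$$

*Setting 2c.* With no defiers, $S_1\in\{a,b\}$ or $S_0\in\{c,d\}$ implies $X(0)=X(1)$, and in this setting that implies $S_0=S_1$. The coupling $\pi$ of any model therefore has the following *block form*. The pairs $aa,bb,cc,dd$ have masses $a_1,b_1,c_0,d_0$, and all other mass lies in the block

$$\{a,b,\ast\}\times\{d,c,\ast\}.$$

In particular $a_1\le a_0$ and $d_0\le d_1$, so $L=a_0+d_1-1=V(\pi)$. In $M(\pi)$, subjects in the block have $X=R$, and all others have $O=1$. Thus $M(\pi)$ belongs to setting 2c, has no defiers and attains $L$. ∎

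### S2 Derivation of Result 6

Setting 2b is contained in 2c, so the coupling $\pi$ of any model without defiers has block form. Within the block, rows $a,b$ and columns $c,d$ have masses

$$\Delta_a=a_0-a_1,\qquad\Delta_b=b_0-b_1,\qquad\Delta_c=c_1-c_0,\qquad\Delta_d=d_1-d_0.$$

Put $P=\Delta_a-\Delta_c-\Delta_d$ and $Q=\Delta_d-\Delta_a-\Delta_b$. Then (5) reads

$$L=a_0+d_1-1+\max(0,Q,P).$$

*Validity.* Since $O$ is a function of $(Y,U)$, a subject observed in exactly one arm has different outcomes in the two arms. So the pair $a{\ast}$ forces $Y(1)=1$, and the pair ${\ast}d$ forces $Y(0)=0$. Therefore

$$p\{Y(1)=1\}\ge d_1+\pi_{a\ast},\qquad p\{Y(0)=0\}\ge a_0+\pi_{\ast d}.$$

Columns $c$ and $d$ can take at most $\Delta_c+\Delta_d$ of row $a$, so $\pi_{a\ast}\ge P$. Likewise $\pi_{\ast d}\ge Q$. Both masses are nonnegative, so $\theta\ge L$.

*Attainment.* Lay the row masses of the block along an interval in the order $a,b,\ast$. Lay the column masses along the same interval in the order $d,c,\ast$. Redefine $\pi$ on the block by giving each pair the length of the overlap of its row and column. Then $\pi_{a\ast}=\max(0,P)$ and $\pi_{\ast d}=\max(0,Q)$. These sum to $\max(0,P,Q)$, because $P+Q=-\Delta_b-\Delta_c\le0$.

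Modify $M(\pi)$ by setting $(Y(0),Y(1))=(0,1)$ on the pairs $a{\ast}$ and ${\ast}d$. The records do not change, and $\theta$ rises from $a_0+d_1-1$ to $L$. On $b{\ast}$ and ${\ast}c$, (2) already gives $(Y(0),Y(1))=(1,0)$. So on all four pairs with exactly one $\ast$, the values $(Y,U)$ determine $R$ and hence $O$. On the other pairs $U$ alone determines $O$. The model therefore belongs to setting 2b, and it has no defiers. ∎

### S3 Derivation of Results 1–3

For Result 1, note that $p\{Y=y,O=0\mid X=x\}=w_xq_{xy.0}$. Randomization then gives

$$\theta=1-p\{Y=1\mid X=0\}-p\{Y=0\mid X=1\}=1-b_0-c_1-(w_0q_{01.0}+w_1q_{10.0}).$$

By definition $\rho_y=p\{X\ne y\mid Y=y,O=1\}$. In setting 1a, $X$ and $O$ are independent given $Y$, so

$$q_{10.0}+q_{01.0}=\rho_0\,p\{Y=0\mid O=0\}+\rho_1\,p\{Y=1\mid O=0\}.$$

This lies between $\min_y\rho_y$ and $\max_y\rho_y$. Bounding each weight $w_x$ by the smaller and the larger of the two proves Result 1.

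Settings 1b and 1c are special cases of 2b and 2c without defiers, and they have $a_1=b_1=c_0=d_0=0$. With these values the bounds of Results 6 and 7 become those of Results 2 and 3, which are therefore valid. All the mass lies in the block, so the attaining models constructed above for 2b and 2c have $X=R$. This proves tightness. ∎

### S4 Derivation of Results 8 and 9

Substitute $X=f(R,U)$ into the equations for $Y$ and $O$. A model in setting 2a, 2b or 2c–2e becomes a model in setting 1a, 1b or 1c, respectively, with intervention $R$ and risk difference $\tau$. This gives validity. Conversely, on taking $X=R$, a model in setting 1b belongs to 2b, and a model in setting 1c belongs to each of 2c–2e. This gives tightness in Result 9. ∎

Now suppose that the recorded values of $X$ are retained. In settings 2c–2e, take the model of Lemma 1(ii) for any admissible coupling. Whenever $S_r=\ast$ it has $X(0)\ne X(1)$, so $Y(X(r))$ appears in neither record and can be reset freely. Setting it to $1-r$ attains the lower bound for $\tau$, and setting it to $r$ attains the upper bound. Mixing gives the values in between.

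In setting 2b, consider a population in which half the subjects have $X=R$, $Y=X$, $O=1-Y$, and the other half have $X=1-R$, $Y=1-X$, $O=Y$. Then $a_0=b_1=1/2$, and all other records are missing. Since $ab$ is conflicting, every model with these data has $\pi_{a\ast}=\pi_{\ast b}=1/2$. In setting 2b, both pairs force outcome 0 in arm 0 and outcome 1 in arm 1, so $\tau=1$. The bounds of Result 9 are $[0,1]$. Their tightness in this setting therefore requires that $X$ be discarded.
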